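# Infrasolv manifolds and lower Ricci curvature bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a closed $n$-manifold with $\mathrm{Ric}\ge-(n-1)$ that lies within Gromov–Hausdorff distance $\varepsilon(n)$ of a compact flat orbifold of dimension at most $n$. We prove that $\pi_1M$ is virtually polycyclic of Hirsch length at most $n$. Equality holds if and only if $M$ is aspherical, and if and only if $M$ is diffeomorphic to an infrasolv manifold. We assume no upper curvature bound, no diameter bound and nothing about local covering spaces.

## 1. Introduction

A compact *infrasolv orbifold* is a quotient $S/\Lambda$. Here $S$ is a simply connected solvable Lie group with a left-invariant metric, and $\Lambda\subset S\rtimes\mathrm{Aut}(S)$ is a discrete cocompact group of isometries. If $\Lambda$ acts freely, the quotient is an *infrasolv manifold*. Flat orbifolds are the case $S=\mathbb R^k$. We write $h(\Gamma)$ for the Hirsch length of a virtually polycyclic group $\Gamma$. Closed manifolds are assumed connected.

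Baues and Tuschmann [BT, Theorem 1.3, Corollary 1.4] characterized infrasolv manifolds, up to diffeomorphism, by collapse with *bounded sectional curvature* to a *fixed* flat or infrasolv orbifold. This refined the topological result of [Tu] and extended the Gromov–Ruh almost flat manifold theorem. We replace the curvature hypothesis by a lower Ricci bound. We also replace convergence to a fixed orbifold by a threshold that depends only on the dimension.

**Theorem A.** *For every $n$ there is $\varepsilon(n)>0$ with the following property. Let $M$ be a closed Riemannian $n$-manifold such that*
$$\mathrm{Ric}_M\ge-(n-1),\qquad d_{GH}(M,Z)<\varepsilon(n)$$
*for some compact flat orbifold $Z$ of dimension at most $n$. Then $\pi_1M$ is virtually polycyclic, $h(\pi_1M)\le n$, and the following are equivalent:*

1. *$h(\pi_1M)=n$;*
2. *$M$ is aspherical;*
3. *$M$ is diffeomorphic to an infrasolv manifold.*

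The orbifold $Z$ may have arbitrarily large diameter and may itself be arbitrarily collapsed.

Call a map $F:M\to Z$ an *$\varepsilon$-approximation* if its image is $\varepsilon$-dense and
$$|d(Fx,Fy)-d(x,y)|\le\varepsilon\,(1+d(x,y))\quad\text{for all }x,y.$$
Such a map exists whenever $d_{GH}(M,Z)<\varepsilon/3$.

**Theorem B.** *For every $n$ and every compact infrasolv orbifold $Z^*$ there is $\varepsilon>0$ with the following property. Suppose a closed $n$-manifold $M$ with $\mathrm{Ric}_M\ge-(n-1)$ admits an $\varepsilon$-approximation to some finite orbifold cover $Z$ of $Z^*$. Then the conclusions of Theorem A hold. If (1)–(3) hold, then $M$ is moreover a smooth Seifert fibre space with infranil fibres over the orbifold $Z$.*

**Corollary C.** *A closed $n$-manifold is diffeomorphic to an infrasolv manifold if and only if it is aspherical and has a metric as in Theorem A. In particular, an exotic $n$-torus with $\mathrm{Ric}\ge-(n-1)$ has distance at least $\varepsilon(n)$ from every compact flat orbifold of dimension at most $n$.*

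### Previous results under a lower Ricci bound

- **Limit a point.** Kapovitch and Wilking [KW] proved that $\pi_1M$ is virtually nilpotent, and that rank $n$ forces $M$ to be homeomorphic to an infranilmanifold. See Zamora–Zhu [ZZ] and J. Wang [W1] for RCD spaces.
- **Limit a manifold.** Huang, Kong, Rong and Xu [HKRX] obtained smooth infranil fibrations when the universal covers are non-collapsed. Naber and Zhang [NZ] derived non-collapsing of local covers from maximal rank of local fundamental groups. See also Rong [Ro].
- **Limit an orbifold.** S. Huang and B. Wang [HW, Theorem 1.4] obtain infranil fibrations under two hypotheses imposed at every point. The local fundamental group must have maximal rank, and the fundamental group must surject onto the local orbifold group.
- **General limits.** Singular fibrations are constructed in [HKRX] and, most recently, by J. Wang [W2]. Both assume a Reifenberg condition on global or local universal covers.

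When $Z$ is a point or a fixed manifold, our conclusions follow by combining known results. To my knowledge two things are new. The first is the treatment of singular $Z$ with no hypothesis on local covers or local groups. The second is a constant that is uniform over all flat orbifolds.

### The hypotheses

Asphericity is not automatic, even with bounded curvature. The sphere $S^3$ collapses with bounded curvature, along a dense one-parameter subgroup of $T^2$, to the interval $S^3/T^2$. An interval is a flat orbifold. So "collapse to an orbifold" in [BT] must be understood equivariantly, as in the conclusion of [BT, Proposition 3.1]. So understood, it forces asphericity, and the manifold case of [BT, Theorem 1.3] is contained in Theorem B. We do not treat the case where $M$ is itself an orbifold.

The Seifert conclusion of Theorem B fails for general aspherical orbifolds. For example, one can smooth the cone point of a hyperbolic orbifold of genus two while keeping a lower curvature bound.

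### Method

A lower Ricci bound does not see the orbifold structure of $Z$. For example, $\mathbb R^2/\mathbb Z_3$ is also the quotient of the cone of angle $4\pi/3$ by $\mathbb Z_2$. There is therefore no natural homomorphism from $\pi_1M$ to $\pi_1^{orb}Z$.

Instead we construct a normal virtually nilpotent subgroup $K\subset\pi_1M$ and identify $\pi_1M/K$ with the group of a branched cover of $Z$. Non-branching of geodesics bounds the branching order along a rotation axis of order $m$ by $m$ (Sections 3 and 5). For infrasolv $Z$, such a group has Hirsch length at most $\dim Z$, with equality only for the orbifold universal cover (Section 4). In the equality case this recovers the orbifold structure, and Ricci flow reduces the problem to bounded curvature (Section 6).

## 2. Quoted results

We may assume $n\ge2$. A *Ricci limit* is a pointed limit of complete $n$-manifolds with $\mathrm{Ric}\ge-(n-1)$. We call it *nonnegative* if the lower Ricci bounds tend to $0$. Tangent cones of Ricci limits are nonnegative Ricci limits. We use equivariant Gromov–Hausdorff convergence as in [FY].

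**(Q1)** Ricci limits are *non-branching*: two minimizing unit-speed geodesics on $[0,\ell]$ that agree near $0$ coincide [De]. Their isometry groups are Lie groups [CN].

**(Q2)** A nonnegative Ricci limit $X$ splits along every line [CC]. We use three standard consequences.

- A submetry $X\to\mathbb R^j$ is the projection of a splitting $X=\mathbb R^j\times X'$.
- In such a splitting $j\le n$, with equality only if $X=\mathbb R^n$.
- If $X'$ is homogeneous, it is the product of a Euclidean space and a compact space.

**(Q3)** [KW, Theorem 1] There are constants $\delta(n),C(n)>0$ such that, in a complete $n$-manifold with $\mathrm{Ric}\ge-(n-1)$, the image of $\pi_1B_{\delta(n)}(p)\to\pi_1B_1(p)$ has a nilpotent subgroup of index at most $C(n)$ and class at most $n$.

**(Q4)** Let $(M_i,g_i)$ be closed $n$-manifolds with $\mathrm{Ric}\ge-o(1)$. Suppose every pointed limit of their universal covers is $\mathbb R^n$. Then for large $i$ the Ricci flow exists up to time $1$, and $g_i'=g_i(1)$ satisfies $|\nabla^j\mathrm{Rm}|\to0$ for each $j$. On the universal covers, $d_{g_i'}-d_{g_i}\to0$ uniformly on pairs for which either distance is bounded.

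This is Perelman's pseudolocality theorem in the form [HKRX, Theorems 1.6 and 1.8, Lemma 1.11, Remark 1.13], together with Shi's estimates.

**(Q5)** ([Fu], [CFG, §§2–3]) Given $n$ and constants $A_j$, there is $\eta>0$ with the following property. Let $E^n$ and $T$ be closed manifolds with $|\nabla^j\mathrm{Rm}|\le A_j$ for all $j$, with $\dim T\le n$ and $\operatorname{inj}T\ge1$. Let a finite group $\mu$ act isometrically on both, and suppose there is an equivariant $\eta$-Gromov–Hausdorff approximation $E\to T$. Then there is an equivariant smooth fibre bundle $E\to T$ with infranil fibre and affine structure group, on which $\mu$ acts by fibrewise affine maps.

**(Q6)** For such a bundle with $T$ aspherical, $E/\mu$ is a smooth Seifert fibre space with infranil fibres over $T/\mu$ [BT, Proposition 2.11]. If $T/\mu$ is an infrasolv orbifold and $\mu$ acts freely on $E$, then $E/\mu$ is diffeomorphic to an infrasolv manifold [BT, §4.3 and Corollary 4.9]. These statements rest on [KLR] and [Ba] and involve no collapsing.

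## 3. Non-branching spaces over an orbifold

Fix a compact infrasolv orbifold $Z^*=U/\Lambda^*$ of dimension $k$. The group $\Lambda^*$ is virtually polycyclic, so it has a torsion-free normal subgroup $\Lambda^0$ of finite index.

Choose a $\Lambda^*$-invariant smooth triangulation of $U$ [Il] and subdivide it barycentrically. Closed simplices then inject into $Z^*$, and stabilizers are constant on open simplices. Call the $k$-simplices *chambers* and the $(k-1)$-simplices *walls*. Let $U^\circ$ be the union of the open chambers and open walls, and let $b_\sigma$ be the barycentre of $\sigma$. Fix $r>0$ such that $B(b_\sigma,10r)$ lies in the open star of $\sigma$ for every chamber or wall $\sigma$.

Let $\Lambda$ be any subgroup of $\Lambda^*$. The stabilizer of a wall in $\Lambda$ is trivial or generated by a reflection. In the second case the wall is a *mirror*. The stabilizer of a codimension-two simplex $\sigma$ is a finite subgroup of $O(2)$. Let $m(\sigma)$ be the order of its rotation subgroup.

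In this section $Y$ is a proper non-branching geodesic space, $Q$ is a discrete subgroup of $\mathrm{Isom}(Y)$, and we are given an isometric identification $Y/Q=U/\Lambda$. Let $q:Y\to U/\Lambda$ be the projection and $Y^\circ$ the part of $Y$ over $U^\circ$. Minimizing geodesics lift through $q$ from any starting point. Since $d(y,y')=d(qy,qy')$ for $y'$ near a given $y$, the map $q$ preserves lengths of curves.

**Lemma 3.1.** *Let $y\in Y$ lie over $u\in U$.*

*(a) The stabilizer $Q_y$ fixes every point near $y$ that lies over a nearby point of $\mathrm{Fix}(\Lambda_u)$. If $\Lambda_u=1$, then $Q_y=1$.*

*(b) If $\Lambda_u$ is generated by a reflection, then $|Q_y|\le2$.*

*(c) If $V\subset Y$ is open and connected, then $V\cap Y^\circ$ is connected.*

*(d) If $Y$ is a Ricci limit and $u$ lies in an open simplex of codimension two, then $|Q_y|\le|\Lambda_u|$.*

*Proof.* (a) A short geodesic in $\mathrm{Fix}(\Lambda_u)$ with midpoint $u$ is minimizing in $U/\Lambda$. Lift its first half so that it ends at $y$. Every lift of the second half from $y$ continues it to a minimizing geodesic. By non-branching this second lift is unique, so $Q_y$ fixes it.

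If $\Lambda_u=1$, then $Q_y$ fixes a neighbourhood of $y$. By non-branching it fixes every minimizing geodesic from $y$, so it is trivial. In particular, $q$ is a covering over the *regular set*, where $\Lambda_u=1$.

(b) For small $t$, the part of $B(y,10t)$ over the open half-ball has $|Q_y|$ components. Each contains one lift of the normal geodesic of length $t$ from $u$. A short path between different components passes over the fixed hypersurface. Hence any two of these lifts together form a minimizing geodesic. Three lifts would give branching.

(c) Let $Y_e$ be the part of $Y$ over the open simplices of codimension at most $e$. It is open and dense. We show by descending induction that $V\cap Y_e$ is connected for $e\ge1$.

Let $y\in V$ lie over an open simplex $\sigma$ of codimension $e\ge2$. It suffices to show that all points of $Y_{e-1}$ near $y$ lie in one component of $V\cap Y_{e-1}$. Fix a small $t$. A *spoke* is a lift, starting near $y$, of a geodesic of length $t$ that leaves $\sigma$ orthogonally. Apart from its initial point, a spoke lies in $V\cap Y_{e-1}$.

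Suppose two spokes from $y$ lie in different components. A shortest path between their ends must then pass over $\sigma$, so the two spokes form a minimizing geodesic. Since $e\ge2$, there are infinitely many spokes from $y$. If they did not all lie in one component, some spoke would have two different minimizing continuations. So they all lie in one component $C$.

Now let $y_j\in Y_{e-1}$ converge to $y$. Each $y_j$ lies on a spoke, and these spokes subconverge to a spoke from $y$. Its end lies in the open set $C$. Hence $y_j\in C$ for large $j$.

(d) Take an equivariant tangent cone $Y'$ at $y$. The group $Q_y$ acts faithfully on $Y'$. Indeed, a regular point at distance $t$ from $q(y)$, in a fixed generic direction, has a simply connected regular ball of radius comparable to $t$. Nontrivial elements move its preimages by at least that radius.

We have $Y'/Q_y=\mathbb R^{k-2}\times(\mathbb R^2/\Lambda_u)$. By (Q1) and (Q2), $Y'=\mathbb R^{k-2}\times Y''$, where $Y''$ is non-branching and $Y''/Q_y=\mathbb R^2/\Lambda_u$.

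The proofs of (a) and (b) apply to $Y''$. They show that $Y''$ is the Euclidean cone over the preimage $\mathcal L$ of the unit circle, and that $\mathcal L$ is a finite disjoint union of circles and arcs. The total length of $\mathcal L$ is $2\pi|Q_y|/|\Lambda_u|$. If this exceeded $2\pi$, some point of $\mathcal L$ would have two distinct points at intrinsic distance at least $\pi$. Geodesics would then branch at the apex. ∎

### Transport of chambers

A *lift* of a closed chamber $c$ is a continuous map $s:c\to Y$ such that $q\circ s$ is the projection. We call $s(c)$ a *lifted chamber*. By (a), lifts exist on the interior of $c$. They are Lipschitz there and so extend to $c$. The group $Q$ acts simply transitively on the lifts of $c$, and a lift $s$ is determined by $s(b_c)$. The lifted chambers form a locally finite cover of $Y$.

Let $w$ be the wall between chambers $c$ and $c'$. Define the *transport* $\tau_ws$, a lift of $c'$, as follows.

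- If $w$ is not a mirror, then $q$ is a covering over its open star. Let $\tau_ws$ be the unique lift that agrees with $s$ on $w$.
- Suppose $w$ is a mirror, with reflection $\beta$. By (a) and (b), all points of $s(\operatorname{int}w)$ have the same stabilizer $\{1,j\}$, where $j^2=1$ and possibly $j=1$. Put $\tau_ws=j\circ s\circ\beta$.

Transport is reversible and commutes with the actions of $Q$ and $\Lambda$. The only lifted chambers through a point of $s(\operatorname{int}w)$ are the images of $s$ and $\tau_ws$, which may coincide.

**Lemma 3.2.**

*(a) Distinct points of $Y$ over the barycentre of one chamber or wall are at least $10r$ apart.*

*(b) Any two lifted chambers are joined by a chain of transports.*

*(c) Let $Y$ be a Ricci limit. Let $\sigma\subset c$ have codimension two, put $m=m(\sigma)$, and let $\omega\in\Lambda$ be the rotation through $2\pi/m$ about $\sigma$. Transporting a lift $s$ of $c$ around $\sigma$ through this angle gives $\theta\circ s\circ\omega^{-1}$, where $\theta\in Q$ has order at most $m$.*

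*Proof.* By the description above, each component of the part of $Y$ over the open star of a chamber or wall contains exactly one point over the barycentre. This gives (a). Each transport class of lifted chambers meets $Y^\circ$ in an open and closed set, so (b) follows from Lemma 3.1(c).

For (c), put $u=b_\sigma$ and $y=s(u)$. All the transported lifts agree on $\sigma$, so $\theta\in Q_y$. If $\Lambda_u$ contains no reflection, Lemma 3.1(d) gives $|Q_y|\le m$.

Otherwise the passage crosses exactly two mirrors. Let $j,j'\in Q_y$ be the corresponding elements. Equivariance of transport gives $\theta=j'j$. If $m=1$, Lemma 3.1(a) shows that $\{1,j\}=Q_y=\{1,j'\}$, so $\theta=1$. If $m\ge2$ and $\theta$ has order $l\ge3$, then $\langle j,j'\rangle$ is dihedral of order $2l$. Hence $2l\le|Q_y|\le2m$. ∎

## 4. Admissible quotients

Let a discrete group $\Lambda$ of isometries act on a complete simply connected manifold $U$. For a connected invariant open set $V$ with base point $u_0$, let $\pi(V,\Lambda)$ be the orbifold fundamental group of $V/\Lambda$. Its elements are pairs consisting of $\lambda\in\Lambda$ and a homotopy class of paths in $V$ from $u_0$ to $\lambda u_0$. There is an exact sequence
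$$1\to\pi_1V\to\pi(V,\Lambda)\to\Lambda\to1.$$

An *axis* is a codimension-two component of the fixed set of an element of order at least $3$. Let $\Sigma$ be the union of the axes. The rotations fixing an axis pointwise form a cyclic group of some order $m\ge3$.

At a point of the axis lying on no other axis, take an arc of angle $2\pi/m$ in a small normal circle. Together with the corresponding rotation, it defines up to conjugacy an element of $\pi(U\setminus\Sigma,\Lambda)$, called a *meridian*. Its $m$-th power is a full loop around the axis. These loops normally generate $\pi_1(U\setminus\Sigma)$.

We also use this construction at codimension-two submanifolds that are not axes. There $m\in\{1,2\}$, and the $m$-th power of the meridian is already trivial.

**Definition.** A surjection $\rho:\pi(U\setminus\Sigma,\Lambda)\to\Theta$ is *admissible* if the image of every meridian has order at most the corresponding $m$. It is *standard* if its kernel is $\pi_1(U\setminus\Sigma)$, so that it induces an isomorphism $\Lambda\cong\Theta$.

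**Proposition 4.1.** *Let $U/\Lambda$ be a compact infrasolv orbifold of dimension $k$, and let $\rho$ be admissible. Then $\Theta$ is virtually polycyclic and $h(\Theta)\le k$. If $h(\Theta)=k$, then $\rho$ is standard.*

*Proof.* **Step 1: $U=\mathbb R^k$.** Take an invariant triangulation as in Section 3, with Euclidean simplices. The orientation-preserving subgroup $\Lambda^+$ acts freely on $U^\circ$. The image $\Theta^+$ of $\pi_1(U^\circ/\Lambda^+)$ has index at most $2$ in $\Theta$.

Take the connected normal cover of $U^\circ/\Lambda^+$ with group $\Theta^+$. Glue closed copies of its chambers along their walls to obtain a piecewise Euclidean complex $P$. Every wall of $P$ lies in two chambers, and links of simplices of codimension at least two are connected. The link of a codimension-two simplex is a circle of length $2\pi l/m\le2\pi$, where $l$ is the order of the meridian in $\Theta$.

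We claim that all links of dimension $d\ge1$ are finite complexes of Alexandrov curvature $\ge1$. This is the standard polyhedral induction, using [BBI, Chapter 10]. The claim holds for $d=1$. By induction and the cone theorem, a link of dimension $d\ge2$ is locally finite and locally of curvature $\ge1$. It is complete, because it has finitely many shapes of cells. By globalization it has curvature $\ge1$ and diameter at most $\pi$. Hence it is compact, and therefore finite.

So $P$ is a proper $k$-dimensional Alexandrov space of curvature $\ge0$, on which $\Theta^+$ acts properly and cocompactly. By the splitting theorem and the Cheeger–Gromoll argument, $P=\mathbb R^j\times C$ with $C$ compact, and $\Theta^+$ maps with finite kernel onto a crystallographic group of $\mathbb R^j$. Thus $\Theta$ is virtually polycyclic and $h(\Theta)=j\le k$.

If $j=k$, then $P=\mathbb R^k$, so $l=m$ for every meridian. Hence $\rho$ factors through a surjection $\Lambda\to\Theta$. Its kernel has Hirsch length $0$, so it is finite. A crystallographic group has no nontrivial finite normal subgroup, so $\rho$ is standard.

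**Step 2: a fibration with flat fibres.** We induct on $k$, the case $k=0$ being trivial. We work in the following class of pairs: $U$ is contractible, and $\Lambda$ is a cocompact lattice in a closed transitive group $L\subset\mathrm{Isom}(U)$ whose identity component $L_0$ is solvable. Infrasolv orbifolds belong to this class. Take $L=\overline{S\Lambda}$ and apply Auslander's theorem [Ra, Theorem 8.24].

Since $U$ is contractible, point stabilizers are maximal compact subgroups of $L$. A compact normal subgroup of $L$ therefore fixes every point and is trivial. It follows that the nilradical of $L_0$ is simply connected. By Mostow's theorem, $\Lambda$ meets it in a lattice [Ra, Theorem 3.3]. Hence $\Lambda$ also meets its centre $A\cong\mathbb R^a$, $a\ge1$, in a lattice [Ra, Proposition 2.17].

The group $A$ is normal in $L$ and acts freely and properly on $U$. We obtain a Riemannian submersion $p:U\to U'=U/A$ with fibres isometric to $\mathbb R^a$. Let $\Lambda'$ and $\Delta$ be the image and kernel of $\Lambda\to\mathrm{Isom}(U')$. Since $\Lambda A$ is closed, $\Lambda'$ is discrete, and $(U',\Lambda')$ is again in our class.

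The group $\Delta$ acts on each fibre $F$ as a crystallographic group. This action is effective, because an element of $\Delta$ fixing $F$ pointwise has trivial derivative along $F$. Let $\Sigma'\subset U'$ and $\Sigma_F\subset F$ be the unions of the axes of $\Lambda'$ and $\Delta$.

A rotation of order at least $3$ acts irreducibly on the normal plane of its axis. That plane is therefore vertical or horizontal.

- If it is vertical, the rotation fixes a point of $U'$ with trivial derivative, so it lies in $\Delta$.
- If it is horizontal, the axis is the full preimage of an axis of $\Lambda'$.

Put $V=U\setminus(\Sigma\cup p^{-1}\Sigma')$. Horizontal lifting gives $\Delta$-equivariant local trivializations of $p$. So $V\to U'\setminus\Sigma'$ is a fibre bundle with connected fibre $F\setminus\Sigma_F$. Homotopy lifting gives an exact sequence
$$\pi(F\setminus\Sigma_F,\Delta)\to\pi(V,\Lambda)\to\pi(U'\setminus\Sigma',\Lambda')\to1.$$
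The middle group surjects onto $\Theta$, since $p^{-1}\Sigma'$ has codimension two. The image $\Theta_F$ of the first group is normal in $\Theta$ and independent of $F$. The last group surjects onto $\Theta'=\Theta/\Theta_F$.

**Step 3: both surjections are admissible.** Meridians of $F$ are meridians of $U$ with the same $m$. So the surjection onto $\Theta_F$ is admissible.

Let $\nu'$ be a meridian of an axis $\alpha'\subset U'$ of order $m'$. Take a meridian $\nu$ of $p^{-1}\alpha'$ at a generic point of the corresponding fibre. Let $m\ge1$ be the order of the group of rotations fixing $p^{-1}\alpha'$ pointwise. This group injects into the rotation group of $\alpha'$. Hence $m$ divides $m'$, and $\nu$ projects to $(\nu')^{m'/m}$. The order $l$ of $\nu$ in $\Theta$ is at most $m$. So the order $l'$ of $\nu'$ in $\Theta'$ satisfies
$$l'\le l\,m'/m\le m'.\tag{1}$$

By Step 1 and induction, $\Theta_F$ and $\Theta'$ are virtually polycyclic. Hence so is $\Theta$, and
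$$h(\Theta)=h(\Theta_F)+h(\Theta')\le a+(k-a)=k.$$

If equality holds, both surjections are standard, for every fibre $F$ over $U'\setminus\Sigma'$. Then $\rho$ kills the loops around axes with vertical normal plane. Also $l'=m'$, so (1) forces $l=m$, and $\rho$ kills the loops around the remaining axes. Thus $\rho$ factors through $\Lambda\to\Theta$. This map induces isomorphisms $\Delta\to\Theta_F$ and $\Lambda'\to\Theta'$, so it is an isomorphism. ∎

## 5. The fundamental group

We return to the triangulated orbifold $U/\Lambda^*$ of Section 3. Let $\Lambda_i\subset\Lambda^*$ have finite index and put $Z_i=U/\Lambda_i$. Let $M_i$ be closed $n$-manifolds with $\mathrm{Ric}\ge-(n-1)$, and let $F_i:M_i\to Z_i$ be $\varepsilon_i$-approximations with $\varepsilon_i\to0$. Write $\Gamma_i=\pi_1M_i$, and let $\widetilde M_i$ be the universal cover.

**Taking limits.** Given base points in $M_i$, conjugate $\Lambda_i$ in $\Lambda^*$ so that their images have bounded representatives in $U$. This preserves the triangulation. Pass to a subsequence such that each element of $\Lambda^*$ lies in almost all or in only finitely many $\Lambda_i$. The elements of the first kind form a subgroup $\Lambda$.

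On each bounded part of $U$, the actions of $\Lambda_i$ and $\Lambda$ agree for large $i$. So $M_i\to U/\Lambda$ in the pointed sense. To prove that a statement about regions of bounded size holds everywhere for large $i$, it suffices to check it along such subsequences. If it failed, we could place the base points where it fails.

**Marked points.** For each $\Lambda_i$-orbit of chambers or walls $\sigma$, choose $p_\sigma\in M_i$ with $F_i(p_\sigma)$ within $\varepsilon_i$ of the image of $b_\sigma$. A *marked point* of a cover of $M_i$ is a preimage of $p_c$ for some chamber $c$. Marked points are $R_0$-dense, with $R_0$ independent of $i$.

**Lemma 5.1.** *For large $i$, the group*
$$K(x)=\langle\gamma\in\Gamma_i: d(\gamma x,x)<r\rangle$$
*is the same for all marked points $x\in\widetilde M_i$. It is therefore a normal subgroup $K_i$ of $\Gamma_i$. There are $\delta_i\to0$ such that, for every $x\in\widetilde M_i$, the group $K_i$ is generated by those of its elements that move $x$ by less than $\delta_i$.*

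*Proof.* Take any limit $(\widetilde M_i,\Gamma_i)\to(X,G)$. By (Q1), the identity component $G_0$ is open in $G$. The space $Y=X/G_0$ is non-branching, since branching geodesics would lift to branching geodesics in $X$. The image $Q$ of $G$ in $\mathrm{Isom}(Y)$ is discrete, and $Y/Q=U/\Lambda$. Let $H$ be the kernel of $G\to Q$. It has the same orbits as $G_0$. We make two observations.

(i) If marked points $x_i$ converge and $d(\gamma_ix_i,x_i)<r$, then every limit of $\gamma_i$ lies in $H$. This follows from Lemmas 3.2(a) and 3.1(a).

(ii) Let $\gamma_i\to g\in H$, let $x_i\to x$ be arbitrary, and let $\delta>0$. Then, for large $i$, $\gamma_i$ is a product of a fixed number of elements, each converging to an element of $H$ and moving $x_i$ by less than $\delta$. To see this, use connectedness of $G_0$ to write $g=g_1\cdots g_Ng'$, where each $g_j\in G_0$ moves $x$ by less than $\delta/2$ and $g'\in H$ fixes $x$. Approximate each $g_j$ in $\Gamma_i$. The remaining factor converges to $g'$.

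By (ii) with $\delta=r$, a sequence converging to an element of $H$ eventually lies in $K(x_i')$, for any convergent marked points $x_i'$. Together with (i), this shows that for large $i$ we have $K(x)=K(x')$ whenever $x,x'$ are marked and $d(x,x')\le3R_0$. Since $\widetilde M_i$ is connected, all the groups $K(x)$ agree. Normality follows from $\gamma K(x)\gamma^{-1}=K(\gamma x)$.

For the last claim, fix $\delta>0$ and arbitrary points $x_i$. Take any sequence of defining generators of $K_i$ at marked points within $R_0$ of $x_i$. By (i) and (ii), along a subsequence these generators are products of elements that move $x_i$ by less than $\delta$. The factors converge to elements of $H$, so they lie in $K_i$. ∎

The next lemma is essentially due to Naber and Zhang [NZ]. We include a proof of the form we need.

**Lemma 5.2.** *Let $X_i$ be complete simply connected $n$-manifolds with $\mathrm{Ric}\ge-o(1)$. Let $K_i$ be discrete groups of isometries that act freely and are generated by elements moving $x_i\in X_i$ by $o(1)$. Suppose $(X_i/K_i,x_i)\to\mathbb R^k$. Then, for large $i$, the group $K_i$ is finitely generated and virtually nilpotent, and $h(K_i)\le n-k$. If equality holds for all $i$, then $(X_i,x_i)\to\mathbb R^n$.*

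*Proof.* By (Q2), any limit of $X_i$ is $\mathbb R^k\times X'$, and the orbits $K_ix_i$ converge to $\{0\}\times X'$. The space $X'$ is homogeneous. So $X'=\mathbb R^j\times C$ with $C$ compact and $k+j\le n$.

By (Q3), $K_i$ has a nilpotent subgroup of bounded index and class. This subgroup is generated by words of bounded length in the finitely many short generators. Taking iterated commutators, we refine its lower central series to a series with cyclic factors, each generated by an element that moves $x_i$ by at most $1$. Exactly $h(K_i)$ factors are infinite.

Let $A/B$ be an infinite factor, with such a generator $g$. Let $\|t\|$ be the least displacement of $x_i$ by an element of $g^tB$. Then
$$\|-t\|=\|t\|,\qquad \|t+1\|\le\|t\|+1,\qquad \|t\|\to\infty\ \text{ as }|t|\to\infty.$$
Let $t_0$ be the largest integer with $\|t_0\|\le1$, and choose $a\in g^{t_0+1}B$ moving $x_i$ by at most $2$. For $t\ne0$, every element of $a^tB$ moves $x_i$ by more than $1$.

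Suppose $h(K_i)\ge p$ along a subsequence. Choose such elements $a_1,\dots,a_p$ for $p$ infinite factors, ordered from the bottom of the series. For each integer $T$, the points
$$a_p^{t_p}\cdots a_1^{t_1}x_i,\qquad 0\le t_1,\dots,t_p<T,$$
are $1$-separated and lie within $2pT$ of $x_i$. Passing to the limit gives $T^p\le\mathrm{const}\cdot T^j$ for all $T$. Hence $p\le j\le n-k$. If $p=n-k$, the limit is $\mathbb R^n$ by (Q2). ∎

Put
$$\widehat M_i=\widetilde M_i/K_i,\qquad\Theta_i=\Gamma_i/K_i.$$
By the definition of $K_i$,
$$\text{every nontrivial element of }\Theta_i\text{ moves every marked point of }\widehat M_i\text{ by at least }r.\tag{2}$$

So $\widehat M_i\to M_i$ is isometric on balls of radius $r/4$ about marked points. Rescale by factors that tend to infinity slowly compared with $1/\varepsilon_i$ and $1/\delta_i$. Lemma 5.2 then applies at marked points. For large $i$, it shows that $K_i$ is finitely generated and virtually nilpotent, with
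$$h(K_i)\le n-k.\tag{3}$$

Now consider any limit $(\widehat M_i,\Theta_i)\to(Y,Q)$. The space $Y$ is a Ricci limit, and $Q$ is discrete by (2). So all of Section 3 applies. By (2), two sequences in $\Theta_i$ with the same limit eventually agree. The same holds for marked points of $\widehat M_i$, which are $r$-separated for large $i$.

**Proposition 5.3.** *For large $i$ there is an admissible surjection $\rho_i:\pi(U\setminus\Sigma_i,\Lambda_i)\to\Theta_i$, where $\Sigma_i$ is the union of the axes of $\Lambda_i$.*

*Proof.* We reproduce in $\widehat M_i$ the transport of Section 3.

Let $\alpha:[0,1]\to U$ be a segment in a chamber, straight in barycentric coordinates. Put $N_i=\lceil\varepsilon_i^{-1/2}\rceil$. A *shadow* of $\alpha$ is a broken geodesic in $M_i$ whose vertices are mapped by $F_i$ to within $\varepsilon_i$ of the images of $\alpha(t/N_i)$, for $t=0,\dots,N_i$. Shadows are uniformly Lipschitz. In any limit, their lifts to $\widehat M_i$ subconverge to lifts in $Y$ of the limiting segment.

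Let $P_i(\sigma)\subset\widehat M_i$ be the fibre over $p_\sigma$. It depends only on the $\Lambda_i$-orbit of $\sigma$, and $\Theta_i$ acts simply transitively on it. For each orbit of pairs $w\subset c$ of a wall and a chamber, choose a shadow from $p_c$ to $p_w$ of the segment from $b_c$ to $b_w$. Path lifting gives a $\Theta_i$-equivariant bijection $e_{c,w}:P_i(c)\to P_i(w)$.

For large $i$, each $x\in P_i(w)$ has at most one other point of $P_i(w)$ within distance $r$, and none unless $w$ is a mirror. Indeed, by Lemma 3.2(a), in a limit all such points converge to one point $y$. The elements of $\Theta_i$ taking $x$ to them converge to distinct elements of $Q_y$. Now apply Lemma 3.1(a) and (b). Conversely, a nontrivial element of $Q_y$ produces such a neighbour of $x$.

Let $J_w$ send $x$ to this neighbour if there is one, and fix $x$ otherwise. It is a $\Theta_i$-equivariant involution of $P_i(w)$. For chambers $c,c'$ adjacent along $w$, define transport by
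$$e_{c',w}^{-1}\circ J_w\circ e_{c,w}:P_i(c)\to P_i(c').$$
This map depends only on the $\Lambda_i$-orbit of $(c,c')$, and exchanging $c$ and $c'$ inverts it. By construction it converges to $\tau_w$. That is, if $x_i\in P_i(c)$ converge to $s(b_c)$, their transports converge to $(\tau_ws)(b_{c'})$.

Fix a chamber $c_0$ and a point $x_0\in P_i(c_0)$. The dual graph of the triangulation is an equivariant deformation retract of $U^\circ$. So an element of $\pi(U^\circ,\Lambda_i)$ is given by some $\lambda\in\Lambda_i$ and a chain of adjacent chambers from $c_0$ to $\lambda c_0$, up to backtracking. Transport along the chain takes $x_0$ to a point $\theta x_0$ of $P_i(\lambda c_0)=P_i(c_0)$. Assigning $\theta$ to the element defines a homomorphism
$$\rho_i:\pi(U^\circ,\Lambda_i)\to\Theta_i.$$

By Lemma 3.2(b) and convergence of transport, for large $i$ any two marked points within distance $3R_0$ are joined by a chain of transports. Since $\widehat M_i$ is connected, all marked points are so joined. Hence $\rho_i$ is surjective.

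By Lemma 3.2(c) and (2), for large $i$ the meridian of every codimension-two simplex $\sigma$ has image of order at most $m(\sigma)$. If $m(\sigma)\le2$, this order divides $m(\sigma)$, so $\rho_i$ kills the full loop around $\sigma$. These loops normally generate the kernel of the surjection $\pi(U^\circ,\Lambda_i)\to\pi(U\setminus\Sigma_i,\Lambda_i)$. Thus $\rho_i$ descends to an admissible surjection. ∎

Propositions 4.1 and 5.3, together with (3), give the following.

**Corollary 5.4.** *For large $i$, the group $\Gamma_i$ is virtually polycyclic and $h(\Gamma_i)\le n$. If $h(\Gamma_i)=n$, then $h(K_i)=n-k$ and $\rho_i$ is standard.*

## 6. The equality case

**Proposition 6.1.** *In the setting of Section 5, suppose $h(\Gamma_i)=n$ for all $i$. Then, for large $i$, $M_i$ is a smooth Seifert fibre space with infranil fibres over $Z_i$, and is diffeomorphic to an infrasolv manifold.*

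*Proof.* **Step 1: comparing $\widehat M_i$ with $U$.** Since $\rho_i$ is standard, we identify $\Theta_i$ with $\Lambda_i$. Transport of $x_0$ from $c_0$ to a chamber $c$ is independent of the chain. Call the result $x_i(c)$. The map $c\mapsto x_i(c)$ is an equivariant bijection from the chambers of $U$ to the marked points of $\widehat M_i$.

For $u$ in the interior of $c$, choose a shadow, starting at $p_c$, of the segment from $b_c$ to $u$. Make the same choice along each $\Lambda_i$-orbit. Let $\phi_i(u)$ be the endpoint of its lift from $x_i(c)$. Then $\phi_i$ is an equivariant map from the union of the open chambers to $\widehat M_i$.

Take any limit $Y$ based at points $x_i(c_i)$. We may conjugate so that $c_i$ is a fixed chamber. The points $x_i(c)$ converge and determine lifts of all the chambers, related by transport. These lifts agree on walls, so they define a continuous map $\Phi:U\to Y$ over $U/\Lambda$. By uniqueness of lifts over open chambers, $\phi_i\to\Phi$ locally uniformly.

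We claim that $\Phi$ is an isometry. The map $c\mapsto\Phi(c)$ is injective, because marked points are $r$-separated. It reaches every lifted chamber, by Lemma 3.2(b). Hence $\Phi$ is proper and surjective.

A point of $Y$ over an open wall lies in at most two lifted chambers, and $\Phi$ is injective on each closed chamber. It follows that $\Phi$ restricts to a homeomorphism $U^\circ\to Y^\circ$. Suppose some $y\in Y$ had two preimages. By properness, a small ball $V$ about $y$ would have $V\cap Y^\circ$ disconnected, contradicting Lemma 3.1(c). So $\Phi$ is a homeomorphism. Both projections to $U/\Lambda$ preserve lengths, so $\Phi$ is an isometry.

This holds for all choices of base points. Therefore the image of $\phi_i$ is $o(1)$-dense, and for each fixed $R$,
$$|d(\phi_iu,\phi_iu')-d(u,u')|\to0\quad\text{uniformly on pairs for which either distance is at most }R.\tag{4}$$
For the case where only the first distance is known to be bounded, note that a bounded sequence $x_i(c_i')$ subconverges to some $\Phi(b_c)$. Separation of marked points then forces $c_i'=c$ for large $i$.

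Since $\Lambda_i$ acts freely on $\widehat M_i$, we can choose an equivariant Borel map $f_i:\widehat M_i\to U$ with $d(\phi_if_ix,x)\to0$ uniformly.

**Step 2: smoothing.** Rescale $M_i$ and $U$ by factors tending to infinity so slowly that $\delta_i$ and all the errors above still tend to zero. Now $\mathrm{Ric}\ge-o(1)$, and by (4) every pointed limit of $\widehat M_i$ is $\mathbb R^k$. Since $h(K_i)=n-k$, Lemmas 5.1 and 5.2 show that every pointed limit of $\widetilde M_i$ is $\mathbb R^n$. By (Q2), the lifted maps $\tilde f_i:\widetilde M_i\to U$ subconverge to orthogonal projections $\mathbb R^n\to\mathbb R^k$.

Replace the metric on $M_i$ by the metric $g_i'$ from (Q4). The estimate (4) and the convergence of $\tilde f_i$ persist. The convergence $\widetilde M_i\to\mathbb R^n$ is now smooth, at all base points.

Fix a smooth function $\chi\ge0$ with $\chi(0)>0$ that vanishes on $[1,\infty)$. Let $\psi_i(x)\in U$ be the Riemannian centre of mass of $\tilde f_i$ with respect to the measure $\chi(d(x,\cdot)^2)\,d\mathrm{vol}$. The map $\psi_i$ is smooth, equivariant and $o(1)$-close to $\tilde f_i$. All $x$-derivatives of its defining equation fall on the kernel. So, by the implicit function theorem, $\psi_i$ subconverges in $C^\infty_{\mathrm{loc}}$ to an orthogonal projection, at all base points. For large $i$ it therefore descends to an equivariant submersion $\psi_i:\widehat M_i\to U$.

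On the orthogonal complement of $\ker d\psi_i$, replace $g_i'$ by the pullback of the metric of $U$. The resulting metric $g_i''$ is invariant, and $g_i''-g_i'\to0$ uniformly with all derivatives. Hence $g_i''$ has uniformly bounded curvature and curvature derivatives. With respect to $g_i''$, the map $\psi_i$ is a Riemannian submersion. By (4) and the choice of $f_i$, its fibres have diameter $o(1)$ in $\widehat M_i$.

**Step 3: the Seifert structure.** Put
$$\Lambda_i^0=\Lambda_i\cap\Lambda^0,\qquad E_i=\widehat M_i/\Lambda_i^0,\qquad T_i=U/\Lambda_i^0,\qquad\mu_i=\Lambda_i/\Lambda_i^0.$$
The manifold $T_i$ is closed and aspherical. In the rescaled metric, its curvature and curvature derivatives tend to $0$, and its injectivity radius tends to infinity.

The induced map $E_i\to T_i$ is a $\mu_i$-equivariant Riemannian submersion with fibres of diameter $o(1)$. It is therefore an $o(1)$-Gromov–Hausdorff approximation. The finite group $\mu_i$ acts freely on $E_i$, with $E_i/\mu_i=M_i$ and $T_i/\mu_i=Z_i$. Now apply (Q5) and (Q6). ∎

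**Proof of Theorem B.** Infrasolv manifolds are aspherical, so (3) implies (2). A torsion-free virtually polycyclic group has cohomological dimension equal to its Hirsch length. So (2) implies (1) whenever $\pi_1M$ is virtually polycyclic.

If no $\varepsilon$ gave the remaining assertions, there would be a sequence of counterexamples as in Section 5. After passing to a subsequence, this contradicts Corollary 5.4 or Proposition 6.1. ∎

## 7. Uniformity over flat orbifolds

**Lemma 7.1.** *Let $Z_i$ be compact flat orbifolds of dimension at most $n$. After passing to a subsequence, there are a single crystallographic group $\Lambda^*$ on some $\mathbb R^k$, finite-index subgroups $\Lambda_i\subset\Lambda^*$, and $o(1)$-approximations $Z_i\to\mathbb R^k/\Lambda_i$.*

*Proof.* We pass to subsequences freely. Write $Z_i=\mathbb R^d/\Pi_i$, with translation lattice $L_i$ and point group $G_i$. The orders of point groups are bounded in terms of $n$.

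We use the following fact twice. Suppose the successive minima of a lattice $L$ satisfy $\lambda_a<\lambda_{a+1}$, and let $V$ be the span of the lattice vectors of length at most $\lambda_a$. Then:

- $V$ is invariant under all orthogonal symmetries of $L$;
- the torus $V/(L\cap V)$ has diameter at most $a\lambda_a$;
- nonzero vectors of the projection of $L$ to $V^\perp$ have length at least $\lambda_{a+1}-a\lambda_a$.

*Removing short directions.* Let $V_i$ correspond to the successive minima that tend to $0$. The map $Z_i\to(\mathbb R^d/V_i)/\Pi_i$ is a submetry onto a flat orbifold, with fibres of diameter $o(1)$. The translation lattice of the target contains the projected lattice with bounded index. So we may assume that $Z_i=\mathbb R^k/\Pi_i$, that all nonzero vectors of $L_i$ have length at least some $s>0$, and that $N=|G_i|$ is constant.

*Subdividing long directions.* Let $L_i^*$ be maximal among the $G_i$-invariant lattices that contain $L_i$ and have no nonzero vector shorter than $s$. We claim that the successive minima of $L_i^*$ are bounded.

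Otherwise, let $V_i\ne\mathbb R^k$ correspond to the bounded minima. The shortest nonzero vector of the projected lattice $\bar L_i\subset V_i^\perp$ then has length tending to infinity. Sum the $G_i$-conjugates of an integral projection $L_i^*\to L_i^*\cap V_i$. This gives an equivariant linear map $P$ with $P(L_i^*)\subset L_i^*\cap V_i$ and $P=N\cdot\mathrm{id}$ on $V_i$. Consider the invariant lattice
$$L_i'=L_i^*+\tfrac1{N+1}(N-P)L_i^*.$$
It projects onto $\frac1{N+1}\bar L_i$. So it is strictly larger than $L_i^*$, and for large $i$ its vectors outside $V_i$ are longer than $s$.

Suppose $v\in L_i'\cap V_i$. Then $(N+1)v\in L_i^*$. Also $Nv=Pv\in L_i^*$, because $P(N-P)=0$. Hence $v\in L_i^*$. So $L_i'$ has no nonzero vector shorter than $s$. This contradicts maximality and proves the claim.

*Fixing the group.* The group $L_i^*\Pi_i$ is crystallographic, with lattice $L_i^*$ and point group $G_i$. It contains $\Pi_i$ with finite index. By Mahler compactness, there are linear maps $A_i\to\mathrm{id}$ that take $L_i^*$ to a fixed lattice $L^*$.

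The groups $A_iG_iA_i^{-1}$ are bounded in the discrete group $GL(L^*)$. We may therefore assume that they equal a fixed group $G$, which is orthogonal. Up to conjugation by translations, there are only finitely many crystallographic groups with lattice $L^*$ and point group $G$, since $H^1(G;\mathbb R^k/L^*)$ is finite.

Thus $(1+o(1))$-bi-Lipschitz affine maps conjugate $L_i^*\Pi_i$ to a fixed group $\Lambda^*$. They conjugate $\Pi_i$ to finite-index subgroups $\Lambda_i$ and induce the required approximations. ∎

**Proof of Theorem A.** Suppose $M_i$ are counterexamples with $d_{GH}(M_i,Z_i)\to0$. By Lemma 7.1, a subsequence admits $o(1)$-approximations to finite covers of one flat orbifold $\mathbb R^k/\Lambda^*$. This contradicts Theorem B. ∎

**Proof of Corollary C.** An infrasolv manifold is aspherical and collapses with bounded curvature to a compact flat orbifold ([Tu]; [BT, Theorem 1.2 and the remark after it]). The converse is Theorem A. Finally, an infrasolv manifold with fundamental group $\mathbb Z^n$ is diffeomorphic to the standard torus [Ba]. ∎
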